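\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\ud}{\underline d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ct}{\operatorname{ct}}
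\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Relations in the $K$-theory of affine Laumon spaces]
{The centre of the quantum toroidal algebra and the kernel of its action in the
$K$-theory of affine Laumon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum toroidal algebra acts in the equivariant $K$-theory of affine Laumon spaces.
We prove that the kernel of this action is generated by central elements at every level,
including the critical one. At level zero a mild condition is needed.
At the critical level, and whenever the toroidal parameter is a root of unity, we show that
the centre is a polynomial ring whose generators are indexed by the nonzero points of a plane
lattice. The algebra is free over its centre, and at nontrivial level all its two-sided
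ideals come from the centre.
\end{abstract}

\maketitle

\section{Introduction}

We start from the main theorem of Tsymbaliuk's paper~\cite{T1}, which builds on~\cite{BF,FFNR}.
For $n\ge3$ let $\cP_{\ud}$ be the affine Laumon spaces, which parametrize framed parabolic
sheaves of rank $n$ on $\mathbb P^1\times\mathbb P^1$. Tsymbaliuk proved that Hecke
correspondences define an action of the quantum toroidal algebra
$\ddot U_v(\widehat{\mathfrak{sl}}_n)$ on the sum $V$ of their localized equivariant $K$-groups.
This module depends on framing parameters $t_1,\dots,t_n$ and on the parameters $v,u$ of the two
rotations. Its level $K$ is given by $u=v^{-K-n}$. Negu\c t~\cite{N2} identified $V$ with the
universal Verma module over $U_v(\widehat{\mathfrak{gl}}_n)$. Shen~\cite{Sh} identified the
specializations of the non-localized $K$-theory with dual Verma modules, away from the critical
level $K=-n$.

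Thus the geometric operators satisfy the toroidal relations. Here we ask which further relations
they satisfy. We allow all values of $u$ and $t_j$, and assume only that $v$ is not a root of
unity. The answer, Theorem~\ref{main}, is that all further relations are generated by central
ones. This holds for each specialization of $V$ and each of its subquotients, with a precisely
described exception at level zero. For the irreducible subquotients we list the relations.

The main work concerns the case where $u$ or $uv^n$ is a root of unity, which includes the
critical level and level zero. For generic parameters the positive half of the toroidal algebra
is a shuffle algebra~\cite{N1}. At these special parameters its Hopf pairing
degenerates~\cite[Theorem 1.7]{FT}, and the shuffle description fails. We show that the failure
is accounted for exactly by new central elements. They generate a polynomial ring, with one
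generator for each nonzero point of a lattice $\ell\Z^2$, and the whole algebra is a free module
over this ring (Theorem~\ref{centre}). At nontrivial level, two-sided ideals correspond
bijectively to ideals of this ring (Theorem~\ref{ideals}).

The closest earlier results known to us are the following. Schiffmann and Vasserot~\cite{SV}
identified the algebra of Hecke operators on Hilbert schemes of the plane with the elliptic Hall
algebra, for generic parameters. Chari~\cite{Ch} extended Duflo's theorem on annihilators of Verma
modules to Kac--Moody algebras. Biswal and Sierra~\cite{BS} proved that enveloping algebras of
affine Lie algebras are simple at nonzero level. The lattice of central elements has a classical
counterpart in the centre of a toroidal Lie algebra~\cite{MRY}. Among our tools, Lemma~\ref{sl2}
is a loop version of a familiar argument with the adjoint action (cf.~\cite[Chapter 38]{L}),
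Proposition~\ref{free} follows the pattern of the structure theorem for Hopf modules, and
Proposition~\ref{faithful} borrows an argument from vertex algebras~\cite[Proposition 11.9]{DL}.

We do not treat $n\le2$, or $v$ a root of unity. For reducible modules at the special values of
$u$ we reduce the kernel to an ideal of the polynomial centre, but we do not compute that ideal;
see Conjecture~\ref{conj}.

\section{Quantum toroidal algebra and its centre}

\subsection{The algebra $U$}
Fix $n\ge3$ and $q,d,c,\kappa\in\C^\times$, where $q$ is not a root of unity. Let $I=\Z/n\Z$, and
let $(a_{ij})$ be the Cartan matrix of $\widehat{\mathfrak{sl}}_n$. Put $m_{i,i\pm1}=\pm1$, and
$m_{ij}=0$ otherwise. Set
\[
[r]=\frac{q^r-q^{-r}}{q-q^{-1}},\qquad
a_{ij}(r)=\frac{[ra_{ij}]}{r}\,d^{rm_{ij}},\qquad
\gamma_{ij}(z,w)=\frac{q^{a_{ij}}z-d^{m_{ij}}w}{z-q^{a_{ij}}d^{m_{ij}}w}.
\]
Following~\cite{FJM}, let $U=U_{c,\kappa}$ be the algebra with generators $E_{i,k}$, $F_{i,k}$,
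$H_{i,r}$, $K_i^{\pm1}$, where $i\in I$, $k\in\Z$, $r\in\Z\setminus\{0\}$, and the relations
below. We write $E_i(z)=\sum E_{i,k}z^{-k}$, $F_i(z)=\sum F_{i,k}z^{-k}$, $\delta(z)=\sum z^k$ and
\[
K_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Big).
\]
The $K_i$ commute with each other and with the $H_{j,r}$, their product is $\kappa$, and
\begin{gather}
[H_{i,r},H_{j,s}]=\delta_{r+s,0}\,a_{ij}(r)\frac{c^r-c^{-r}}{q-q^{-1}},\label{HH}\\
K_iE_j(z)K_i^{-1}=q^{a_{ij}}E_j(z),\qquad
[H_{i,r},E_j(z)]=a_{ij}(r)c^{-(r+|r|)/2}z^rE_j(z),\label{HE}\\
K_iF_j(z)K_i^{-1}=q^{-a_{ij}}F_j(z),\qquad
[H_{i,r},F_j(z)]=-a_{ij}(r)c^{-(r-|r|)/2}z^rF_j(z),\label{HF}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}
\big(\delta(cw/z)K_i^+(w)-\delta(cz/w)K_i^-(z)\big),\label{EF}\\
(z-q^{a_{ij}}d^{m_{ij}}w)E_i(z)E_j(w)=(q^{a_{ij}}z-d^{m_{ij}}w)E_j(w)E_i(z).\label{EE}
\end{gather}
In addition $[E_i(z),E_j(w)]=0$ if $a_{ij}=0$, and for $j=i\pm1$
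\begin{equation}\label{serre}
\Sym_{z_1,z_2}\big(E_i(z_1)E_i(z_2)E_j(w)-[2]E_i(z_1)E_j(w)E_i(z_2)+E_j(w)E_i(z_1)E_i(z_2)\big)=0.
\end{equation}
The $F_i(z)$ satisfy the same relations as the $E_i(z)$, with the order of factors reversed.
We call $(c,\kappa)$ the \emph{level}, and say that it is \emph{trivial} if $c^2=\kappa^2=1$.

The algebra is graded by $\Z^I\times\Z$, with $\deg E_{i,k}=(\alpha_i,k)$,
$\deg F_{i,k}=(-\alpha_i,k)$ and $\deg H_{i,r}=(0,r)$. Put $\bd=\sum\alpha_i$. The \emph{height}
$|\bk|$ of $\bk\in\Z^I$ is the sum of its coordinates. A \emph{word} is a product of currents
$E_i$, $F_i$ in distinct variables.

\subsection{Triangular decomposition and shuffle map}
Let $U^+$, $U^-$, $U^0$ be the algebras generated by the $E_{i,k}$, by the $F_{i,k}$, and by the
$K_i^{\pm1},H_{i,r}$, subject to the listed relations among these generators. We use the standard
fact that multiplication $U^0\otimes U^-\otimes U^+\to U$ is bijective. See~\cite[Theorem 3.2]{He},
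whose proof is not affected by $d$ and $c$, and~\cite[Section 1.2]{T2}.

For $\bk\in\N^I$ let $U^\pm_\bk$ be the component of degree $\pm\bk$. Let $\Lambda_\bk$ be the ring
of Laurent polynomials in $k_i$ variables of each colour $i$, symmetric in each colour. The space
$U_\bk^+$ is spanned by the constant terms
\begin{equation}\label{x}
x=\ct\big(f(z_1,\dots,z_N)E_{i_1}(z_1)\cdots E_{i_N}(z_N)\big),
\end{equation}
where $f$ is a Laurent polynomial. Multiplying $f$ by an element of $\Lambda_\bk$ respects the
relations. So $U_\bk^+$, and likewise $U_\bk^-$, is a finitely generated $\Lambda_\bk$-module. The
$r$th power sum $P_{i,r}$ of the variables of colour $i$ acts on $U^+$ as the derivation
$E_{j,k}\mapsto\delta_{ij}E_{j,k+r}$.

Put
\[
\zeta_{ii}(z,w)=\frac{q^2z-w}{z-w},\qquad \zeta_{i,i+1}(z,w)=q^{-1}z-dw,\qquad
\zeta_{i+1,i}(z,w)=w-q^{-1}dz,
\]
and $\zeta_{ij}=1$ otherwise. Then $\zeta_{ij}(z,w)/\zeta_{ji}(w,z)=\gamma_{ij}(z,w)$. The
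\emph{shuffle map} is the $\Lambda_\bk$-linear map
\[
\Upsilon:U_\bk^+\to\Lambda_\bk,\qquad x\mapsto\Sym\Big(f\prod_{a<b}\zeta_{i_ai_b}(z_a,z_b)\Big).
\]
Here $\Sym$ is the sum over all colour-preserving identifications of the $z_a$ with the variables
of $\Lambda_\bk$. Its image is denoted by $\overline U{}^+_\bk$.

\subsection{Symmetries}\label{symm}
There is an anti-isomorphism $U_{c,\kappa}\to U_{c^{-1},\kappa}$ which exchanges $E_{i,k}$ and
$F_{i,k}$, fixes $K_i$, and sends $H_{i,r}$ to $c^{-r}H_{i,r}$. We use it to transfer statements and
notation from $U^+$ to $U^-$. The algebra $U_{1,1}$ has an automorphism $\sigma$ with
$\sigma(E_{0,k})=E_{0,k+1}$ and $\sigma(F_{0,k})=F_{0,k-1}$, fixing the other generators.

We also use Miki's theorem~\cite{Mi}; see~\cite[Section 2.4]{FJMM}, and~\cite[Section 1.4]{T2} for
the statement without genericity assumptions. It gives isomorphisms
\[
\theta:U_{c,\kappa}\xrightarrow{\ \sim\ }U_{\kappa^{-1},c}
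\]
which respect the grading in the following sense: the degrees $(\alpha_i,0)$ with $i\ne0$ are
fixed, $(0,1)$ goes to $(\bd,0)$, and $(\bd,0)$ goes to $(0,-1)$.

\subsection{Central elements of $U^0$}
Let $\fh_r$ be the span of the $H_{i,r}$, and let $\fz_r\subset\fh_r$ be the left kernel of the matrix
$(a_{ij}(r))$. The elements of $\fz_r$ are central in $U$. The matrix is circulant, with eigenvalues
\[
\frac{[r]}{r}\,q^r\big(1-\omega(d/q)^r\big)\big(1-\omega^{-1}(dq)^{-r}\big),\qquad \omega^n=1.
\]
At most one of $d/q$ and $dq$ is a root of unity. If neither is, then all $\fz_r$ vanish, and we put
$\Gamma=\emptyset$. Otherwise call this root of unity $\eta$, let $\ell$ be the order of $\eta^n$,
and put
\[
\Gamma=\ell\Z^2\setminus\{0\}.
\]
In this case $\fz_r=0$ unless $\ell$ divides $r$, and then $\fz_r$ is spanned by
$Z_{0,r}=\sum_i\eta^{ir}H_{i,r}$.

\begin{thm}\label{centre}
a) At every level, the centre $Z$ of $U$ is a polynomial ring in elements $Z_{k,m}$,
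$(k,m)\in\Gamma$. The element $Z_{k,m}$ has degree $(k\bd,m)$. It lies in $U^+$ if $k>0$ and in
$U^-$ if $k<0$.

b) The kernel of the shuffle map is the ideal of $U^+$ generated by the $Z_{k,m}$ with $k>0$.

c) $U$ is a free $Z$-module.
\end{thm}

Call a $U$-module \emph{restricted} if the $K_i$ are diagonalizable and each vector is killed by
all homogeneous elements of sufficiently large height. Call it \emph{trivial} if all $E_{i,k}$ and
$F_{i,k}$ act by zero. On a trivial module $K_i^2=1$. Conversely, if $K_i^2=1$ on a module for one
$i$, then $E_j(z)$ and $F_j(z)$ vanish on it for $j=i,i\pm1$ by \eqref{HE} and \eqref{HF}. Going
around the cycle, we see that the module is trivial.

\begin{thm}\label{ideals}
a) If the level is not trivial, then $\fa\mapsto U\fa$ is a bijection from the ideals of $Z$ to the
two-sided ideals of $U$.

b) At any level, the annihilator of a restricted module $M$ is generated by central elements if and
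only if no element of $Z$ maps $M$ onto a nonzero trivial module.
\end{thm}

\section{Proof of Theorem~\ref{centre}}

\subsection{Skew derivations}
For $x$ as in \eqref{x} put
\[
\partial_i(y)x=\sum_{a:\,i_a=i}\ct\Big(f|_{z_a=y}\prod_{b<a}\gamma_{ii_b}(y,z_b)^{-1}
\prod_{b\ne a}E_{i_b}(z_b)\Big),
\]
where $\ct$ refers to the remaining variables $z_b$. We write $\partial_i^+$ and $\partial_i^-$ for
the expansions at $y=\infty$ and $y=0$. By \eqref{HE}, conjugation by $K_i^+(y/c)$ or by $K_i^-(y)$
multiplies $E_j(z)$ by the corresponding expansion of $\gamma_{ij}(y,z)$. Hence \eqref{EF} gives
\begin{equation}\label{comm}
(q-q^{-1})[x,F_i(w)]=K_i^+(w)\,\partial_i^+(cw)x-K_i^-(w/c)\,\partial_i^-(w/c)x.
\end{equation}
The coefficients of $K_i^+$ and $K_i^-$ are linearly independent in $U^0$. So
$\partial_i^\pm(y)x$ depends only on $x\in U^+$.

Let $R_i(y)=\prod(q^{a_{ij}}y-d^{m_{ij}}z)$, where $z$ runs over the variables of
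$\Lambda_{\bk-\alpha_i}$ and $j$ is the colour of $z$. The leading and constant coefficients of
$R_i(y)$ are invertible. The series $R_i(y)\partial_i^+(y)x$ and $R_i(y)\partial_i^-(y)x$ are one and
the same Laurent polynomial. Therefore the coefficients of $\partial_i^+(y)x$ and of
$\partial_i^-(y)x$ generate the same $\Lambda_{\bk-\alpha_i}$-submodule.

Let $\cK=\bigcap_i\ker\partial_i^+$. By \eqref{comm} this is the centralizer of all $F_{i,k}$ in
$U^+$. It is a graded subalgebra, independent of the level. Each $\cK_\bk$ is a
$\Lambda_\bk$-submodule, because
$\partial_i(y)P_{j,r}=(P_{j,r}+\delta_{ij}y^r)\partial_i(y)$. Put $\cK_+=\bigoplus_{\bk\ne0}\cK_\bk$.

Let $U^+[i,m]$ be the subalgebra generated by the $E_{j,l}$ with $j\ne i$ or $l<m$.

\begin{lem}\label{sl2}
Let $\cJ\subset U$ be a two-sided ideal. Suppose that $x\in U_\bk^+$ is not in $\cJ$ and commutes
with all $F_{i,k}$ modulo $\cJ$. Then $\bk\in\N\bd$. Moreover $[E_{i,m},x]\in\cJ$ whenever
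$x\in U^+[i,m]$.
\end{lem}

\begin{proof}
Fix $i$, and choose $m$ with $x\in U^+[i,m]$. The elements $e=E_{i,m}$, $f=F_{i,-m}$, $k=c^mK_i$
satisfy the relations of $U_q(\mathfrak{sl}_2)$. Consider the adjoint action on $U/\cJ$:
\[
\mathsf e(y)=ey-kyk^{-1}e,\qquad \mathsf f(y)=(fy-yf)k,\qquad \mathsf k(y)=kyk^{-1}.
\]
Since $\mathsf e$ is a skew derivation, the weight vectors killed by some power of $\mathsf e$ span a
subalgebra. It contains the $E_{j,l}$ with $j\ne i$, by the Serre relations. By \eqref{EE} we have
$\mathsf e(E_{i,m-1})=0$, and
\[
\mathsf e(E_{i,l})=q^2E_{i,m-1}E_{i,l+1}-E_{i,l+1}E_{i,m-1}\qquad(l\le m-2).
\]
By descending induction the subalgebra contains all $E_{i,l}$ with $l<m$. Hence it contains $x$.

Now $\mathsf fx=0$ and $\mathsf kx=q^{\lambda_i}x$, where $\lambda_i=\sum_ja_{ij}k_j$. Let $s\ge1$ be
minimal with $\mathsf e^sx=0$. The identity
$\mathsf f\mathsf e^sx=-[s][\lambda_i+s-1]\mathsf e^{s-1}x$ gives $\lambda_i=1-s\le0$, as $q$ is not
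a root of unity. This holds for every $i$, while $\sum_i\lambda_i=0$. So all $\lambda_i$ vanish. Thus
$\bk\in\N\bd$, $s=1$, and $[e,x]=\mathsf ex=0$ in $U/\cJ$.
\end{proof}

\begin{prop}\label{central}
The algebra $\cK$ is central in $U$ and is concentrated in the degrees $\N\bd$.
\end{prop}

\begin{proof}
The second claim is Lemma~\ref{sl2} with $\cJ=0$. Let $x\in\cK_\bk$, and take any $m$ with
$x\in U^+[i,m]$. For $r<0$ the element $P_{i,r}x$ also lies in $\cK_\bk\cap U^+[i,m]$. By the lemma,
$x$ and $P_{i,r}x$ commute with $E_{i,m}$. Applying the derivation $P_{i,r}$ to $[E_{i,m},x]=0$ gives
$[E_{i,m+r},x]=0$. So $x$ commutes with all $E_{i,k}$ and $F_{i,k}$. It commutes with the $K_i$
because $\bk\in\N\bd$. By \eqref{EF} these elements and the $K_i^{-1}$ generate $U$.
\end{proof}

\subsection{Iterated derivations}\label{iter}
Let $\bj=(j_1,\dots,j_m)$ be a sequence of colours of total degree $\ba$. Put
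\[
D_\bj x=\partial^+_{j_m}(y_m)\cdots\partial^+_{j_1}(y_1)x,\qquad
\Phi_\ba x=\prod_{a<b}\zeta_{j_aj_b}(y_a,y_b)\cdot D_\bj x,
\]
expanded in $|y_1|\gg\dots\gg|y_m|$. For $x$ as in \eqref{x}, the definition of $\partial$ gives
\begin{equation}\label{Phi}
\Phi_\ba x=\sum_S\Sym\ct\Big(f\prod_{\substack{s<s'\\ s,s'\in S}}\zeta_{i_si_{s'}}(z_s,z_{s'})
\prod_{\substack{t<s\\ t\notin S,\ s\in S}}\gamma_{i_si_t}(z_s,z_t)^{-1}
\prod_{t\notin S}E_{i_t}(z_t)\Big).
\end{equation}
Here $S\subset\{1,\dots,N\}$ runs over the subsets of degree $\ba$, the symmetrization identifies the
$z_s$, $s\in S$, with the $y_a$, and $\ct$ refers to the $z_t$, $t\notin S$. We need four consequences.

(i) $\Phi_\ba x$ does not depend on the order of the pairs $(j_a,y_a)$. If $x\in U^+_\ba$, then
$\Phi_\ba x=\Upsilon(x)$.

(ii) $\prod_aR_{j_a}(y_a)\cdot\Phi_\ba x$ is a Laurent polynomial. Here the $R_j$ are formed with
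the variables of $\Lambda_{\bk-\ba}$.

(iii) Decompose the coefficients of $\Phi_\ba x$ by their degree in $\Z$. Each resulting component of
$\Phi_\ba x$ is a finite sum lying in $\overline U{}^+_\ba\otimes U^+_{\bk-\ba}$. To see this, expand
the factors $\gamma^{-1}$ in \eqref{Phi} in powers of $z_t/z_s$.

(iv) $\Phi_\ba(xz)=(\Phi_\ba x)z$ for $z\in\cK$. This follows from \eqref{comm}.

The \emph{depth} of $x\ne0$ is the largest $m$ such that $D_\bj x\ne0$ for some $\bj$ of length $m$.
Choose a graded complement $B^+$ to $\ker\Upsilon$ in $U^+$. It contains $1$ and all $E_{i,k}$.

\begin{prop}\label{free}
Multiplication $B^+\otimes\cK\to U^+$ is bijective, and $\ker\Upsilon=U^+\cK_+$.
\end{prop}

\begin{proof}
Consider a nonzero tensor $\sum b_\alpha\otimes z_\alpha$ with homogeneous, linearly independent
$b_\alpha$ and nonzero $z_\alpha$. Let $\ba$ be a degree of maximal height among those of the
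$b_\alpha$. By (i) and (iv),
\[
\Phi_\ba\Big(\sum b_\alpha z_\alpha\Big)=\sum_{b_\alpha\in B^+_\ba}\Upsilon(b_\alpha)z_\alpha\ne0.
\]
So multiplication is injective, and $\sum b_\alpha z_\alpha$ has depth exactly $|\ba|$.

We prove that $x\in U_\bk^+$ lies in $B^+\cK$ by induction on $|\bk|$, and then on the depth $m$ of
$x$. The cases $|\bk|\le1$ and $m=0$ are clear, so assume $|\bk|>1$ and $m\ge1$.

Suppose $m=1$. The coefficients of all $\partial_i^\pm(y)x$ lie in $\cK_+$, and some of them is
nonzero. Hence $\bk\in\alpha_i+\N\bd$ for some $i$, and so $\bk\notin\N\bd$. By \eqref{comm}, $x$
commutes with all $F_{j,k}$ modulo the two-sided ideal $U\cK_+$. Lemma~\ref{sl2} forces
$x\in U\cK_+\cap U^+=U^+\cK_+$. By induction on $|\bk|$ we get $x\in B^+\cK$.

Suppose $m\ge2$, and let $|\ba|=m$. The coefficients of $\Phi_\ba x$ lie in $\cK$. We claim that
$\Phi_\ba x$ is a Laurent polynomial. Any coefficient $x'$ of $D_{(j_1,\dots,j_{m-1})}x$ has smaller
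height than $x$ and has depth at most one. By induction and the first paragraph,
$x'\in\cK+\sum E_{j,k}\cK$. So $\partial^+_{j_m}(y_m)x'$ is a Laurent polynomial.

It follows that each coefficient of $\Phi_\ba x$ with respect to $y_1,\dots,y_{m-1}$ is a Laurent
polynomial in $y_m$. By (ii), the series $\prod_{a<m}R_{j_a}(y_a)\cdot\Phi_\ba x$ has only finitely
many such coefficients, so it is a Laurent polynomial in all the variables. Therefore the exponents
of $y_m$ in $\Phi_\ba x$ are bounded. By (i) any variable can be placed last, and the claim follows.

By (iii) we can now write $\Phi_\ba x=\sum\Upsilon(b_\alpha)z_\alpha$, a finite sum with
$b_\alpha\in B^+_\ba$ and $z_\alpha\in\cK_{\bk-\ba}$. Subtract $\sum b_\alpha z_\alpha$ from $x$, for
every $\ba$ of height $m$. The result is zero or has smaller depth. This completes the induction.

Finally, $\Upsilon$ kills $U^+\cK_+$ by (i) and (iv), and $U^+=B^+\oplus U^+\cK_+$.
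\end{proof}

\subsection{The Cartan part}\label{cartan}
Write $\cK^+=\cK$, and let $\cK^-,B^-\subset U^-$ be the corresponding objects for $U^-$. Put
$Z^0=\Sym(\bigoplus\fz_r)$. Choose complements $\fh_r'$ to $\fz_r$ in $\fh_r$. Let $W\subset U^0$ be
generated by the $K_i^{\pm1}$ and the $\fh'_r$. Then
\begin{equation}\label{dec}
U=Z'\otimes W\otimes B^-\otimes B^+,\qquad Z'=\cK^-\otimes Z^0\otimes\cK^+,
\end{equation}
and $Z'$ is central. Since $a_{ij}(-r)=a_{ji}(r)$, the commutator \eqref{HH} pairs $\fh'_r$ and
$\fh'_{-r}$ perfectly when $c^{2r}\ne1$. So the centre $W_0$ of $W$ is generated by the $K_i^{\pm1}$
and the $\fh'_r$ with $c^{2r}=1$.

For a word $\bx$ in variables $\bz$, relations \eqref{HE} and \eqref{HF} give an automorphism
$\tau_\bx$ of $W[\bz^{\pm1}]$ such that $\bx\,\phi=\tau_\bx(\phi)\,\bx$. It preserves
$W_0[\bz^{\pm1}]$.

Let $z_{i,a}$ and $w_{i,b}$ denote the variables of $\Lambda_\bl$ and $\Lambda_\bk$. The operator
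$\ad H_{i,r}$ acts on $U_\bk^-U_\bl^+$ as multiplication by an element
$\pi_{\bk,\bl}(H_{i,r})\in\Lambda_\bk\otimes\Lambda_\bl$. For $r>0$,
\begin{equation}\label{pi}
\pi_{\bk,\bl}(H_{i,r})=\frac{[r]}{rc^r}\sum_s\epsilon_sy_s^r,
\end{equation}
where
\begin{align*}
\epsilon_s=+1&\quad\text{for}\quad y_s=qz_{i,a},\ q^{-1}z_{i,a},\ cd\,w_{i+1,b},\ cd^{-1}w_{i-1,b},\\
\epsilon_s=-1&\quad\text{for}\quad y_s=cq\,w_{i,b},\ cq^{-1}w_{i,b},\ dz_{i+1,a},\ d^{-1}z_{i-1,a}.
\end{align*}
These $y_s$ are distinct. For $r<0$ the same formula holds with prefactor $[r]/r$ and with $c^{-1}$
in place of $c$.

\begin{lem}\label{dense}
Let $\mathbb F\supset\C$ be a field, let $\xi:W_0\to\mathbb F$ be a homomorphism, and let
$0\ne\phi\in W_0\otimes\mathbb F$. There is a word $\be$ in the currents $E_i$ such that the Laurent
polynomial $\xi(\tau_\be\phi)$ is nonzero.
\end{lem}

\begin{proof}
Suppose that $\phi$ involves only the $\fh_r'$ with $|r|\le R$. Let $\be$ have degree $\bl$, with all
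$l_j\ge2R$. Then $\tau_\be$ multiplies $K_i$ by $q^{-\sum_ja_{ij}l_j}$. To the elements of a basis of
$\fh'_r$ it adds linearly independent combinations of the power sums $P_{j,r}$ of the variables of
$\be$. The $P_{j,r}$ with $0<|r|\le R$ are algebraically independent.

It therefore suffices to choose $\bl$ so that $\phi$ stays nonzero under the substitution
$K_i\mapsto q^{-\sum_ja_{ij}l_j}\xi(K_i)$. Adding $\bd$ to $\bl$ does not change the multipliers, so
they run over a subgroup of the torus $\{\prod K_i=1\}$. This subgroup is Zariski dense, because $q$
is not a root of unity and the kernel of the Cartan matrix is $\Z\bd$.
\end{proof}

\subsection{The centre equals $Z'$}
Filter $U$ by the subspaces $\sum_{|\bk|+|\bl|\le m}Z'WU_\bk^-U_\bl^+$. By \eqref{dec} and
Proposition~\ref{free}, the graded pieces are sums of the spaces
$Z'\otimes W\otimes\overline U{}^-_\bk\otimes\overline U{}^+_\bl$. These are torsion free over
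$\Lambda_\bk\otimes\Lambda_\bl$.

Let $x\in Z$. For large $r$, the operator $\ad H_{i,r}$ multiplies each component of the symbol of $x$
by \eqref{pi}. This factor is nonzero for some $i$ unless $\bk=\bl=0$. Hence $x\in Z'\otimes W$, and
then $x\in Z'\otimes W_0$. Since $x$ commutes with $E_i(z)$, \eqref{dec} shows that $x$ is fixed by
$\tau_{E_i(z)}$. Write $x=\sum z_\alpha\phi_\alpha$ with $z_\alpha\in Z'$ linearly independent. Each
$\phi_\alpha$ is fixed by all $\tau_\be$. Take any $\xi:W_0\to\C$. Lemma~\ref{dense}, applied to
$\phi_\alpha-\xi(\phi_\alpha)$, shows that $\phi_\alpha$ is a scalar. So $Z=Z'$, and \eqref{dec}
proves part c).

\subsection{The centre is a polynomial ring}
The algebras $\cK^\pm$ do not depend on the level, so we may take $c=\kappa=1$. Grade $Z$ by $\Z^2$,
writing $(k,m)$ for $(k\bd,m)$. The automorphisms $\theta$ and $\sigma$ preserve $Z$. They act on
degrees by $(k,m)\mapsto(m,-k)$ and $(k,m)\mapsto(k,m+k)$, and these maps generate $SL_2(\Z)$.

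Let $Z_+$ be the ideal generated by the homogeneous elements of nonzero degree. It is invariant under
$\theta$ and $\sigma$, and it is the augmentation ideal of $\cK^-\otimes Z^0\otimes\cK^+$. Thus
\[
Q:=Z_+/Z_+^2=Q^-\oplus\bigoplus_r\fz_r\oplus Q^+,\qquad Q^\pm=\cK^\pm_+/(\cK^\pm_+)^2,
\]
and $Q^\pm$ lies in the degrees with $\pm k>0$. Every $(k,m)\ne0$ is $SL_2(\Z)$-conjugate to $(0,r)$,
where $r=\gcd(k,m)$. Hence $\dim Q_{k,m}=\dim\fz_r$. This is $1$ for $(k,m)\in\Gamma$ and $0$
otherwise.

Next consider the surjection
\[
\Sym Q\to\gr Z=\gr\cK^-\otimes Z^0\otimes\gr\cK^+,
\]
where $\gr$ refers to the powers of the augmentation ideals. Its kernel is generated by the kernels of
$\Sym Q^\pm\to\gr\cK^\pm$. Suppose the kernel is nonzero, and take the least $j$ for which it meets
$\Sym^jQ$. This part of the kernel lies in $\Sym^jQ^-\oplus\Sym^jQ^+$, so it has no component of
degree $(0,r)$ for any $r\in\Z$. But its set of degrees is $SL_2(\Z)$-invariant, a contradiction.

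So $\gr\cK^\pm=\Sym Q^\pm$. Since $\cK^\pm$ is positively graded by $\pm k$, homogeneous lifts
$Z_{k,m}$ of a basis of $Q^\pm$ generate $\cK^\pm$ freely. This proves a). Part b) now follows from
Proposition~\ref{free}. \qed

\section{Proof of Theorem~\ref{ideals}}

For a character $\chi:Z\to\C$ put $U_\chi=U/U\ker\chi$. By \eqref{dec},
$U_\chi\cong W\otimes B^-\otimes B^+$ as a vector space. We first study the ideals of these fibres.

Fix $r_0\ge1$. Let $\cH$ be the polynomial ring in the symbols $H_{i,r}$, $|r|\ge r_0$. It acts on $U$
through the commuting operators $\ad H_{i,r}$. Section~\ref{cartan} defines homomorphisms
$\pi_{\bk,\bl}:\cH\to\Lambda_\bk\otimes\Lambda_\bl$.

\begin{lem}\label{hankel}
The prime ideals $\ker\pi_{\bk,\bl}$ are pairwise distinct. The image of $\pi_{\bk,\bl}$ contains a
nonzero ideal of $\Lambda=\Lambda_\bk\otimes\Lambda_\bl$.
\end{lem}

\begin{proof}
Regard the $z_{i,a},w_{i,b}$ as algebraically independent elements of some field. Distinct geometric
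progressions are linearly independent. So the values \eqref{pi} for $r\ge r_0$ determine the set of
pairs $(y_s,\epsilon_s)$. The $z_{i,a}$ are then recovered as those $z$ for which both $qz$ and
$q^{-1}z$ occur with sign $+1$. The $cw_{i,b}$ are recovered in the same way from the sign $-1$. Thus
these values determine $\bk$, $\bl$ and the sets of variables of each colour. This proves the first
claim. It also shows that the image $A$ of $\pi_{\bk,\bl}$ has the same fraction field as $\Lambda$.

Fix $i$, and write $b_r=\sum_{s=1}^m\epsilon_sy_s^r$. For every partition $\lambda$ with at most $m$
parts,
\[
\det\big(b_{r_0+\lambda_s+2m-s-s'}\big)_{s,s'=1}^m
=\prod_s\epsilon_sy_s^{r_0}\cdot\prod_{s<s'}(y_s-y_{s'})^2\cdot\mathsf s_\lambda(y),
\]
where $\mathsf s_\lambda$ is the Schur polynomial. So $A$ contains a fixed nonzero multiple of every
symmetric polynomial in the $y_s$. Negative $r$ give the same statement for the inverses of the
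corresponding $y_s$.

Let $S\subset\Lambda$ be the algebra generated by all these symmetric polynomials, for all $i$. Then
$D_0\cdot SA\subset A$ for some $D_0\ne0$. The ring $\Lambda$ is finite over $SA$ and has the same
fraction field. So $D_1\Lambda\subset SA$ for some $D_1\ne0$, and $D_0D_1\Lambda\subset A$.
\end{proof}

In the next two lemmas $\cI$ is a two-sided ideal of $U$ that strictly contains $U\ker\chi$. For a
formal series we write $\equiv0$ if all its coefficients lie in $\cI$.

\begin{lem}\label{word}
There are a word $\bx$ and a nonzero $g\in W_0[\bz^{\pm1}]$ with $g\,\bx\equiv0$.
\end{lem}

\begin{proof}
Take a nonzero $x=\sum x_{\bk,\bl}\in\cI$ with $x_{\bk,\bl}\in WB^-_\bk B^+_\bl$. Choose $r_0$ so that
the coefficients of $x$ in $W$ commute with the $H_{i,r}$, $|r|\ge r_0$. Then $\cH$ acts on
$x_{\bk,\bl}$ through $\pi_{\bk,\bl}$.

Among the nonzero components choose one with $\ker\pi_{\bk,\bl}$ minimal. By Lemma~\ref{hankel}, some
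element of $\cH$ lies in the kernels for all other components, but not in this one. By the same lemma
we obtain a nonzero $D\in\Lambda$ such that $x'=Dx_{\bk,\bl}$ satisfies $\Lambda x'\subset\cI$.

Put $M=U_\bk^-\otimes U_\bl^+$, and write $\Upsilon$ also for the map $M\to\Lambda$ and its extension
to $W\otimes M$. Then $g_0=\Upsilon(x')\in W\otimes\Lambda$ is nonzero. The modules $\cK^\pm_\ba$ with
$\ba\ne0$ are torsion, since they are killed by $\ad H_{i,1}$. By Proposition~\ref{free} the kernel of
$M\to\Lambda$ is therefore torsion. It is finitely generated, so some $D'\ne0$ in $\Lambda$ kills it.

For $m\in M$ the element $g_0m-\Upsilon(m)x'$ lies in $W\otimes\ker\Upsilon$. Hence
$D'g_0m=D'\Upsilon(m)x'\in\cI$. This says that $D'g_0\,\bx\equiv0$ for any word $\bx$ consisting of
currents $F$ of total degree $-\bk$ followed by currents $E$ of total degree $\bl$.

The set of $g\in W[\bz^{\pm1}]$ with $g\,\bx\equiv0$ is stable under all $\ad H_{i,r}$, because
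$[H_{i,r},\bx]$ is $\bx$ times a scalar Laurent polynomial. These operators lower the degree of $g$ in
the generators $H$. So a nonzero $g$ of least degree has coefficients in $W_0$.
\end{proof}

\begin{lem}\label{scalar}
There are a word $\by$ and a nonzero $g\in\C[\bz^{\pm1}]$ with $g\,\by\equiv0$.
\end{lem}

\begin{proof}
Take $\bx$ and $g$ from Lemma~\ref{word}. Let $W_1\subset W_0$ be generated by the $K_i^{\pm1}$ and
finitely many $\fh'_r$, enough to contain the coefficients of $g$. Put $\Omega=\C(z_1,z_2,\dots)$. For
a word $\by$ in the variables $z_1,\dots,z_N$, taken in this order, let $\fa(\by)$ be the ideal of
$W_1\otimes\Omega$ generated by the $h\in W_1[z_1^{\pm1},\dots,z_N^{\pm1}]$ with $h\,\by\equiv0$. The
ring $W_1\otimes\Omega$ is Noetherian, so we can choose $\by$ with $\fa(\by)$ maximal among these
ideals. If $\fa(\by)$ is the unit ideal, clearing denominators proves the lemma.

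Otherwise $\fa(\by)$ has a zero $\xi$ over the algebraic closure of $\C(z_1,\dots,z_N)$. Consider
$\by'=\by\,\be\,\bx$, where $\be$ is a word in the $E_i$, and $\be$ and $\bx$ are written in new
variables. Then $\fa(\by')$ contains $\fa(\by)$. It also contains $\tau_\by\tau_\be(g)$, because
\[
\tau_\by\tau_\be(g)\,\by'=\by\,\be\,g\,\bx\equiv0.
\]
Apply Lemma~\ref{dense} to $g$ and to the point $\xi\circ\tau_\by$, extended in any way to $W_0$. It
gives $\be$ such that $\tau_\by\tau_\be(g)$ does not vanish at $\xi$. Then $\fa(\by')$ strictly
contains $\fa(\by)$, a contradiction.
\end{proof}

For any two currents $X,Y$ among the $E_i,F_i$ there are nonzero polynomials $\alpha,\beta$ with
\begin{equation}\label{exch}
\alpha(z,y)X(z)Y(y)=\beta(z,y)Y(y)X(z).
\end{equation}
For the pair $E_i,F_i$ one takes $\alpha=\beta=(z-cy)(y-cz)$.

\begin{prop}\label{simple}
If the level is not trivial, then every $U_\chi$ is a simple algebra.
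\end{prop}

\begin{proof}
Miki's isomorphism maps centre to centre, so we may assume $c^2\ne1$. Let $\cI$ be as above. Take a
relation $g\,\by\equiv0$ as in Lemma~\ref{scalar}, with $\by$ as short as possible. If $\by$ is empty,
then $1\in\cI$ and we are done.

Suppose that $\by=E_i(z)\by'$. By \eqref{exch} we have $\alpha F_i(y)\by'=\beta\,\by'F_i(y)$ for
nonzero polynomials $\alpha,\beta$ that do not involve $z$. Multiplying $g\,\by\equiv0$ by $F_i(y)$ on
either side gives
\[
\alpha g\,[E_i(z),F_i(y)]\,\by'\equiv0.
\]
Multiply by $y-cz$, which kills the second term of \eqref{EF}, and take the constant term in $y$. We get
\[
(c^{-1}-c)\,z\,\alpha|_{y=z/c}\;g\,K_i^+(z/c)\,\by'\equiv0.
\]
The series $K_i^+(z/c)$ is invertible in $U^0[[z^{-1}]]$, so it can be cancelled on the left. The
remaining scalar factor is nonzero. Taking a nonzero coefficient of it with respect to $z$ gives a
relation for the shorter word $\by'$, a contradiction. If $\by=F_i(z)\by'$, the same argument works
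with $E_i(y)$ and the factor $y-z/c$.
\end{proof}

The algebra $U$ has countable dimension over $\C$. So every simple module $L$ has
$\operatorname{End}L=\C$, and in particular has a central character.

\begin{prop}\label{faithful}
At any level, a nontrivial simple restricted module $L$ with central character $\chi$ is a faithful
$U_\chi$-module.
\end{prop}

\begin{proof}
Pull $L$ back along $\theta$. It is still simple, and it is nontrivial because a simple trivial module
is one-dimensional. The heights of $\theta(E_{i,m})$ and $\theta(F_{i,m})$ tend to infinity with $m$.
So now $X(z)\xi\in L((z))$ for each current $X$ and each $\xi\in L$. A word applied to $\xi$ is then an
iterated Laurent series, and such series have no torsion over scalar Laurent polynomials.

By \eqref{exch} it follows that $\{\xi:X(z)\xi=0\}$ is a submodule of $L$. It is not all of $L$.
Otherwise \eqref{EF} would give $K_i^2=1$ for some $i$, and $L$ would be trivial. So $X(z)\xi\ne0$ for
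all $\xi\ne0$. Hence no word acts by zero, even after multiplication by a nonzero scalar Laurent
polynomial. By Lemma~\ref{scalar} the annihilator of $L$ is $U\ker\chi$.
\end{proof}

\subsection{End of the proof}
Fix a basis $\{u_\alpha\}$ of $WB^-B^+$ containing $1$ and $E_{0,0}$. It is a $Z$-basis of $U$, and
it gives a basis of every $U_\chi$. In particular $U\fa\cap Z=\fa$ for each ideal $\fa\subset Z$.

a) Let $\cI$ be a two-sided ideal, and let $\sum z_\alpha u_\alpha\in\cI$ be a finite sum with
$z_\alpha\in Z$. We must show that all $z_\alpha$ lie in $\cI$. If not, they generate a nonzero
finitely generated bimodule in $U/\cI$, which has a simple quotient $S$. Some $z_\alpha$ has nonzero
image in $S$, so $S$ is isomorphic to a simple quotient algebra of $U$.

The centre of this algebra is a field of countable dimension over $\C$, hence is $\C$. By
Proposition~\ref{simple} we get $S\cong U_\chi$ for some $\chi$. The $z_\alpha$ map to scalars
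$\lambda_\alpha$, not all zero, with $\sum\lambda_\alpha u_\alpha=0$ in $U_\chi$. This is impossible.

b) Suppose that $zM$ is nonzero and trivial for some $z\in Z$. Then $zE_{0,0}$ kills $M$ and $z$ does
not. So the annihilator is not of the form $U\fa$.

Conversely, assume that there is no such $z$, and let $\sum_{\alpha=1}^pz_\alpha u_\alpha$ kill $M$.
Let $N\subset M^{\oplus p}$ be the image of the module map $\xi\mapsto(z_\alpha\xi)_\alpha$. It
suffices to show that $N$ is trivial, since then each $z_\alpha M$ is trivial and hence zero.

If $N$ is not trivial, it contains a weight vector $(\xi_\alpha)$ on which $K_0^2\ne1$. Let $L$ be a
simple quotient of $\sum U\xi_\alpha\subset M$. It is restricted and nontrivial. The submodule
generated by $(\xi_\alpha)$ has nonzero image in $L^{\oplus p}$. Since $\operatorname{End}L=\C$, this
image contains $\{(\lambda_\alpha\xi)_\alpha:\xi\in L\}$ for some nonzero $\lambda\in\C^p$. Every
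$(\xi'_\alpha)\in N$ satisfies $\sum u_\alpha\xi'_\alpha=0$. So $\sum\lambda_\alpha u_\alpha$ kills $L$,
contradicting Proposition~\ref{faithful}. \qed

\section{Parabolic sheaves and the kernel of the action}

\subsection{The module $V$}
We use the notation of~\cite[Section 4]{T1}. Let $V=\bigoplus_{\ud}V_{\ud}$ be the sum of the localized
equivariant $K$-groups of the spaces $\cP_{\ud}$, $\ud\in\N^n$. By~\cite[Theorem 4.13]{T1}, the Hecke
operators $x_i^+(z)$, $x_i^-(z)$ and the tautological operators $\psi_i^\pm(z)$ define an action of
$\ddot U=\ddot U_v(\widehat{\mathfrak{sl}}_n)$ on $V$. The operators $x_i^+$ lower $\ud$, and the
$x_i^-$ raise it. The central element $\mathsf K=v^{h_1}\cdots v^{h_n}$ acts by $u^{-1}v^{-n}$. As
usual, we include among the relations of $\ddot U$ the commutativity of currents at non-adjacent
nodes, which holds in $V$.

Put $q=v$, and choose $d$ with $d^n=v^nu^2$. The substitution
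\[
E_i(z)=x_i^+(d^iz),\qquad F_i(z)=x_i^-(d^iz),\qquad K_i^\pm(z)=\psi_i^\pm(d^iz)\qquad(1\le i\le n)
\]
identifies $\ddot U/(\mathsf K-\kappa)$ with $U_{1,\kappa}$. From now on $\kappa=u^{-1}v^{-n}$. We have
\[
(d/q)^n=u^2,\qquad (dq)^n=u^2v^{2n}=\kappa^{-2}.
\]
So $\Gamma$ is nonempty exactly when $u$ or $uv^n$ is a root of unity. In the first case
$Z_{0,r}=\sum_{i=1}^nv^{-ir}h_{i,r}$, and in the second $Z_{0,r}=\sum_{i=1}^nv^{ir}h_{i,r}$. At the
critical level $u=1$ and at level zero $u=v^{-n}$ we have $\Gamma=\Z^2\setminus\{0\}$.

\subsection{Specializations}
Fix a point $(t,u,v)\in(\C^\times)^{n+2}$ with $v$ not a root of unity, and let $R$ be the local ring
of the torus at this point. A \emph{lattice} in $V$ is a graded $R$-submodule which is stable under the
operators, and whose components are finitely generated and span the $V_{\ud}$. Its fibre at the closed
point is a \emph{specialization} of $V$.

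The main example of a lattice is the non-localized $K$-theory, tensored with $R$. Indeed, requiring the
Hecke modification to take place over $0\in\mathbb P^1$ rescales the operators by units of $R$, and it
makes both projections of the correspondence proper; see~\cite[Section 4]{N2}
and~\cite[Section 2.3]{Sh}.

\subsection{Main theorem}
The following statement puts no restriction on $u$ or on the $t_j$.

\begin{thm}\label{main}
Let $M\ne0$ be a graded subquotient of a specialization of $V$, with $v$ not a root of unity. Let
$\fa\subset\C[Z_{k,m}:(k,m)\in\Gamma]$ be the ideal of polynomials that act on $M$ by zero.

a) Suppose that $u^2v^{2n}\ne1$. The kernel of the action of $\ddot U$ on $M$ is generated by
$\mathsf K-u^{-1}v^{-n}$ and $\fa$. The algebra generated by the geometric operators is a free
$Z/\fa$-module with basis $\{u_\alpha\}$. Its two-sided ideals correspond bijectively to the ideals of
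$Z/\fa$.

b) Suppose that $u^2v^{2n}=1$. The same description of the kernel holds if and only if no central
element maps $M$ onto a nonzero trivial module.

c) Suppose that $M$ is irreducible as a graded module and $\dim M>1$. For every $u$, the kernel is
generated by
\[
\mathsf K-u^{-1}v^{-n},\qquad Z_{k,m}\quad\big((k,m)\in\Gamma,\ k\ne0\big),\qquad
Z_{0,r}-\chi_r\quad\big((0,r)\in\Gamma\big).
\]
Here
\[
\chi_r=-\frac{v^r[r]}{r}\sum_{j=1}^nt_j^{2r}\quad\text{if $u$ is a root of unity},\qquad
\chi_r=0\quad\text{if $uv^n$ is a root of unity}.
\]
\end{thm}

\begin{proof}
The $K_i$ act by scalars on each component $M_{\ud}$, and elements of height greater than $|\ud|$ kill
it. So $M$ is restricted. Parts a) and b) follow from Theorems~\ref{centre} and~\ref{ideals}.

Let $M$ be as in c). The kernel and image of a homogeneous central element are graded submodules, so
it acts by zero or bijectively. If $k\ne0$, then $Z_{k,m}$ is not bijective, because it shifts the
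degrees $\ud$, which are bounded below. So it acts by zero. The element $Z_{0,r}$ preserves the
finite-dimensional spaces $M_{\ud}$, so it acts by a scalar. Since $M$ is not trivial,
Theorem~\ref{ideals}b) shows that these central relations generate the kernel.

It remains to find the scalar. It is the specialization of an eigenvalue of the same combination of the
$h_{i,r}$ on $V$. The eigenvalues of $\psi_i^\pm(z)$ at a fixed point are given
in~\cite[Proposition 4.15b]{T1} in terms of the monomials
$p_{i,j}=t_{j\bmod n}^2v^{-2d_{ij}}u^{2\lceil(j-n)/n\rceil}$. Taking logarithms shows that $h_{i,r}$
has eigenvalue
\[
\frac{v^{ir}(\nu_i-v^{2r}\nu_{i+1})}{r(v-v^{-1})},\qquad
\nu_i=p_{i,i}^r+\sum_{j<i}\big(p_{i,j}^r-p_{i-1,j}^r\big).
\]
The sum is finite, and $\nu_{i+n}=u^{2r}\nu_i$. If $u^{2r}=1$, telescoping gives
$\nu_1+\dots+\nu_n=\sum_jt_j^{2r}$. So $\sum v^{-ir}h_{i,r}$ has the stated eigenvalue. If
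$(uv^n)^{2r}=1$, the eigenvalue of $\sum v^{ir}h_{i,r}$ is proportional to
$v^{2r}\nu_1-v^{2(n+1)r}\nu_{n+1}=0$.
\end{proof}

\begin{rem}
If neither $u$ nor $uv^n$ is a root of unity, then $\Gamma=\emptyset$, and the only relation is
$\mathsf K=u^{-1}v^{-n}$. By Theorem~\ref{ideals}a) this is true for every nonzero module of this level.
It applies to $V$ itself and to the modules $V(\mu)$ of~\cite{T1}, since the algebraic closures of
their fields of definition are isomorphic to $\C$.

The condition in b) holds whenever $M$ has no nonzero trivial submodule, or no nonzero trivial quotient.
For instance it holds if $K_0^2\ne1$ on every $M_{\ud}$, as is the case for generic $t$. It also holds
for the specializations of the non-localized $K$-theory treated in~\cite{Sh}. These are dual Verma
modules, on which the lowering Chevalley generators are surjective.
\end{rem}

We have not computed $\fa$ for reducible $M$ when $\Gamma\ne\emptyset$. The analogy with the
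Feigin--Frenkel centre suggests the following answer at the critical level.

\begin{conj}\label{conj}
Let $u=1$, let $t$ be generic, and let $M$ be the specialization of the non-localized $K$-theory. Then
the $Z_{k,m}$ with $k<0$ act by zero, and $Z/\fa$ is a polynomial ring with $n$ generators in each degree
$k\bd$, $k>0$.
\end{conj}

\end{document}
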